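# The geography of genus-two Lefschetz fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all simply connected homeomorphism types realized by minimal genus-2 Lefschetz fibrations over the sphere, and which of them are realized by fiber sums. Baykur–Korkmaz and Nakamura had settled the first question for $b^+\le 3$. We also determine all pairs $(n,s)$ that occur as the numbers of nonseparating and separating vanishing cycles in genus two. The main step is the construction of simply connected minimal fibrations at every lattice point of the extremal line $c_1^2=6\chi_h-4$.

## 1. Introduction

A *fibration* means a relatively minimal genus-2 Lefschetz fibration $X\to S^2$ with at least one critical point. It has *type* $(n,s)$ if it has $n$ nonseparating and $s$ separating vanishing cycles. It is *minimal* if $X$ contains no smoothly embedded sphere of square $-1$, and *decomposable* if it is a fiber sum of two fibrations. The total space is always symplectic [GS]. Write
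$$M_{m,q}=m\,\mathbb{CP}^2\,\#\,q\,\overline{\mathbb{CP}}{}^2 .$$

### Previous results

Baykur and Korkmaz [BK, Theorem 1] constructed minimal decomposable fibrations homeomorphic to $M_{1,q}$ for $7\le q\le 9$ and to $M_{3,q}$ for $12\le q\le 19$. They showed that the only other simply connected candidate with $b^+\le3$ is $M_{3,11}$.

Nakamura [N] realized $M_{3,11}$. He observed that simply connected fibrations satisfy $2\chi_h-6\le c_1^2\le 6\chi_h-4$, and he realized by simply connected minimal fibrations all points with
$$\max(0,2\chi_h-6)\le c_1^2\le 5.5\,\chi_h-3 .$$
The upper inequality says $q\ge (9m+17)/4$. He also constructed fibrations of types $(24,38)$ and $(4+24t+4k,\,3+38t+3k)$.

Every fibration satisfies $n+2s\equiv0 \pmod{10}$ and $2n-s\ge5$ [Ma, BK, AM]. Akhmedov and Monden [AM] asked which such pairs occur. Xiao [X] constructed the types $(4,3)$, $(6,7)$, $(12,19)$ on the line $2n-s=5$, and Szabó [Sz] recently computed their monodromies. Knavel [K] discusses the other points of this line as a potential infinite family.

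All earlier examples that I know of have slope $(c_1^2+8)/(\chi_h+1)$ at most $29/5$, while the known upper bound is $6$.

### New results

**Theorem A.** *There is a minimal genus-2 Lefschetz fibration whose total space is homeomorphic to $M_{m,q}$ if and only if*
$$m\ \text{is odd}\qquad\text{and}\qquad 2m+5\le q\le \min(5m+4,\ 4m+9).$$
*The total space is never diffeomorphic to $M_{m,q}$. In this range, the fibration can be chosen decomposable if and only if $q\ge 2m+6$ or $m\in\{1,3,5,9,11,17\}$.*

The spin homeomorphism types are easy to list; see Remark 7.1.

**Theorem B.** *Let $n,s\ge0$ and $n+2s\equiv0\pmod{10}$. A genus-2 Lefschetz fibration of type $(n,s)$ exists if and only if either*

1. *$2n-s\ge10$ and $(n,s)\ne(8,1),(10,0)$, or*
2. *$(n,s)$ is $(4,3)$, $(6,7)$ or $(12,19)$.*

This answers the question of Akhmedov and Monden. They also asked how many indecomposable minimal fibrations there are. The fibrations with $q=2m+5$ in Theorem A give the following.

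**Corollary C.** *There are infinitely many pairwise non-homeomorphic, simply connected, minimal, indecomposable genus-2 Lefschetz fibrations. The supremum of the slopes of genus-2 Lefschetz fibrations over $S^2$ is exactly $6$.*

What is new in Theorem A is the existence of the fibrations. I make no novelty claim for the mere existence of exotic symplectic structures on these manifolds.

## 2. Background

Let $\Sigma$ be the closed surface of genus two, and let $t_c$ be the right-handed Dehn twist about $c$. A *positive relator* is a product of right-handed twists about essential curves that equals $1$ in $\mathrm{Mod}(\Sigma)$. Positive relators define fibrations, and concatenation corresponds to fiber sum [GS]. We use the braid, chain and lantern relations as in [FM].

For a positive relator $W$, let $G(W)$ be the quotient of $\pi_1(\Sigma)$ by the normal closure of its twist curves. The fundamental group of the total space is a quotient of $G(W)$. Call $W$ *full* if $G(W)=1$.

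We use the coordinates
$$\chi=\frac{n+2s}{10},\qquad \delta=\frac{2n-s}{5},\qquad\text{so that}\qquad n=2\chi+2\delta,\quad s=4\chi-\delta .$$
Both are integers, and both add under fiber sum. We quote the following facts.

**(F1)** [Ma; BK, Lemma 4]. The Euler characteristic is $n+s-4$ and the signature is $-(3n+s)/5$. Hence
$$\chi_h=\chi-1,\quad c_1^2=6\chi-\delta-8,\quad b^+=2\chi-3+b_1,\quad b^-=4\chi+\delta-3+b_1 ,$$
and the slope is $6-\delta/\chi$.

**(F2)** [BK, Lemma 5 and its proof]. We have $\delta\ge1$, $n+7s\ge20$ and $b^-\ge s+1$. The last inequality says $b_1\ge 4-2\delta$.

**(F3)** [U]. Decomposable fibrations are minimal. Smooth and symplectic minimality agree by [T, Li].

**(F4)** [Sa, Theorem 5.1]. A non-minimal fibration with $b^+>1$ has type $(14,3)$, $(16,2)$, $(28,1)$, $(30,0)$ or $(40,0)$.

**(F5)** [T, Liu]. A simply connected minimal symplectic 4-manifold has $c_1^2\ge0$.

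**(F6)** [BK, §5]. There are full decomposable relators for $\chi=2$, $2\le\delta\le4$, and for $\chi=3$, $3\le \delta\le10$. There are also fibrations of types $(6,2)$, $(14,3)$, $(16,2)$, $(18,1)$, $(20,0)$, $(28,1)$ and $(30,0)$; see [Ma], [EG] and [BK, §§3–4].

## 3. Two consequences of the lantern relation

Let $\mathcal S^k$ be the set of products of $k$ right-handed twists about essential separating curves. This set is invariant under conjugation, so $g\,\mathcal S^k=\mathcal S^kg$ for every mapping class $g$.

A *pants triple* $(x,y,w)$ consists of three disjoint, pairwise non-isotopic, nonseparating curves. We orient $x$ and $y$ so that $[w]=\pm([x]-[y])$. For coprime integers $i,j\ge0$, put
$$E_{x,y,w}(i,j)=t_x^{\,i(i+j)}\;t_y^{\,j(i+j)}\;t_w^{-ij}.$$

**Lemma 3.1.** *There is a nonseparating curve $\gamma$ with $[\gamma]=i[x]+j[y]$ such that*
$$E_{x,y,w}(i,j)\in t_\gamma\,\mathcal S^{(i^2+ij+j^2-1)/2}.$$
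*If $j=1$, then $\gamma$ can be taken disjoint from $x$.*

*Proof.* We use induction on $i+j$. The cases $(1,0)$ and $(0,1)$ are trivial. By symmetry, assume $i\ge j\ge1$.

Cutting along $x$ and $y$ gives a four-holed sphere containing $w$. The lantern relation there can be written
$$t_x^2t_y^2=t_w\,t_{w'}\,t_{\tau},$$
where $\tau$ is separating and $[w']=[x]+[y]$. If the last two twists come in the opposite order, interchange them by conjugating the separating one. Therefore
$$t_w^{-ij}=t_x^{-2ij}t_y^{-2ij}(t_{w'}t_\tau)^{ij}\in t_x^{-2ij}t_y^{-2ij}t_{w'}^{ij}\,\mathcal S^{ij}.$$
It follows that
$$E_{x,y,w}(i,j)\in t_x^{\,i(i-j)}\,t_{w'}^{\,ij}\,t_y^{-j(i-j)}\,\mathcal S^{ij}=E_{x,w',y}(i-j,j)\,\mathcal S^{ij}.$$

Apply the induction hypothesis to the pants triple $(x,w',y)$. The resulting class is $(i-j)[x]+j[w']=i[x]+j[y]$. The number of separating twists is $(i^2-ij+j^2-1)/2+ij$, as required. When $j=1$, the curve $x$ stays in the triple at every step, which proves the last assertion. ∎

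Fix a separating curve $\sigma$ that cuts $\Sigma$ into one-holed tori $T_1$ and $T_2$. An *$(a,b)$-block* is a product $t_\alpha^at_\beta^b$, where $\alpha\subset T_1$ and $\beta\subset T_2$ are nonseparating. We need five kinds:

| $(a,b)$ | $(2,2)$ | $(8,2)$ | $(2,8)$ | $(2,18)$ | $(10,10)$ |
|---|---|---|---|---|---|
| $(i,j)$ | $(1,1)$ | $(2,1)$ | $(1,2)$ | $(1,3)$ | $(3,1)$ |
| $(i',j')$ | $(1,1)$ | $(2,1)$ | $(1,2)$ | $(1,3)$ | $(1,3)$ |

In each column, $a=i^2+i'^2$, $b=j^2+j'^2$ and $ij=i'j'$.

**Lemma 3.2.** *For each of these blocks, and a suitable orientation of $\beta$,*
$$t_\alpha^at_\beta^b\in t_\gamma\,t_{\gamma'}\,\mathcal S^{(a+b)/2-2}\;t_\sigma ,$$
*where $[\gamma]=i[\alpha]+j[\beta]$ and $[\gamma']=i'[\alpha]-j'[\beta]$. For a $(2,2)$-block, each of $\gamma,\gamma'$ meets $\sigma$ in exactly two points.*

It is important that the last twist is about the fixed curve $\sigma$.

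*Proof.* Cutting along $\alpha$ and $\beta$ gives a lantern relation
$$t_\alpha^2t_\beta^2=t_xt_yt_\sigma,$$
where $x$ and $y$ each meet $\sigma$ twice. Orient the curves so that $[x]=[\alpha]+[\beta]$ and $[y]=[\alpha]-[\beta]$. This proves the $(2,2)$ case.

In general let $\mu=ij=i'j'$. Since $t_\alpha$ and $t_\beta$ commute with $t_x,t_y,t_\sigma$,
$$t_\alpha^{2\mu}t_\beta^{2\mu}=t_x^\mu(t_yt_\sigma)^\mu\in t_x^\mu\, t_y^\mu\,\mathcal S^{\mu-1}t_\sigma .$$
Thus $t_\alpha^at_\beta^b\in PP'\mathcal S^{\mu-1}t_\sigma$, where
$$P=t_\alpha^{i^2-\mu}t_\beta^{j^2-\mu}t_x^\mu,\qquad P'=t_\alpha^{i'^2-\mu}t_\beta^{j'^2-\mu}t_y^\mu .$$

If $i\ge j$, then $P=E_{\alpha,x,\beta}(i-j,j)$. Otherwise $P=E_{\beta,x,\alpha}(j-i,i)$. In both cases Lemma 3.1 gives $P\in t_\gamma\mathcal S^{(i^2+j^2-\mu-1)/2}$ with $[\gamma]=i[\alpha]+j[\beta]$.

The same argument applies to $P'$, with the orientation of $\beta$ reversed. The number of separating twists before the final $t_\sigma$ is
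$$\tfrac12(a+b-2\mu-2)+\mu-1=\tfrac12(a+b)-2. \qquad ∎$$

## 4. The main construction

**Theorem 4.1.** *For every $\chi\ge6$ there is a full positive relator of type $(2\chi+4,\,4\chi-2)$, that is, with $\delta=2$.*

We factor a power of $t_\sigma$ inside each of $T_1$ and $T_2$, and pair the factors into blocks. By Lemma 3.2, each block can absorb one $t_\sigma^{-1}$. There will be enough blocks to cancel the whole power of $t_\sigma$.

### 4.1. Words on the one-holed torus

Let $T$ be a one-holed torus. Identify its nonseparating curves with primitive vectors of $H_1(T)$ up to sign. Call $u,v$ *dual* if they meet once, and orient such a pair so that $t_v(u)=u+v$.

The element $z=(t_ut_v)^3$ is central in $\mathrm{Mod}(T)$ and does not depend on the dual pair. Its square is the boundary twist. The braid relation gives $z=t_u^2t_vt_u^2t_v$, and hence
$$z=t_u^2\,t_{u+v}^2\,t_v^2, \tag{1}$$
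$$z=t_u^4\,t_y\,t_v,\qquad y=t_u^{-2}(v). \tag{2}$$
Inserting (1) between powers of $t_u$ and $t_v$ is a form of the Conway–Coxeter rule for attaching a triangle to a triangulated polygon [CC].

A *syllable of exponent $e$* is a power $t_c^e$ with $c$ nonseparating. Adjacent syllables can be interchanged without changing the product, by
$$gh=(ghg^{-1})\,g=h\,(h^{-1}gh).$$
This preserves exponents, and we may choose which of the two syllables is unchanged. So a word can be rearranged into any order. Moreover, **a set of syllables whose relative order is preserved can be kept unchanged**, because no two of them need ever be interchanged.

Write $[e_1,\dots,e_r]$ for some product of syllables with these exponents. For dual $u,v$ and $a,b\ge0$, we have three rules:
$$z\,t_u^at_v^b=t_u^{a+2}\,t_v^{b+2}\,t_{u-(b+1)v}^2, \tag{I}$$
$$z^2\,t_u^at_v^b=t_{u'}^{4}\,t_u^{a+2}\,t_{u+2v}^2\,t_v^{b+4},\quad\text{with $u'$ dual to $u$}, \tag{II}$$
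$$z^3\,t_u^at_v^b=t_u^{a+12}\,t_v^{b+2}\,[2,1,1]. \tag{III}$$

*Proof of (I).* By (1), the left side is $t_u^{a+2}t_{u+v}^2t_v^{b+2}$. Move $t_v^{b+2}$ one place to the left.

*Proof of (II).* In $t_u^{a+2}t_{u+v}^2t_v^{b+2}$, insert $z=t_{u+v}^2t_{u+2v}^2t_v^2$ before the last syllable. This gives $t_u^{a+2}t_{u+v}^4t_{u+2v}^2t_v^{b+4}$. Interchange the first two syllables, with $u'=t_u^{a+2}(u+v)$.

*Proof of (III).* The curve $y$ of (2) is dual to $u$, so $t_y(u)$ is dual to $u$. Applying (1) to the pair $(u,t_y(u))$ gives $z\,t_y=t_u^2t_w^2t_yt_u^2$ for some $w$. Using (2) twice,
$$z^3=t_u^4\,(z\,t_y)\,z\,t_v=t_u^6\,t_w^2\,t_y\,t_u^6\,t_y\,t_v^2 .$$
Insert this between $t_u^a$ and $t_v^b$, and move the displayed powers of $t_u$ and $t_v$ to the left. ∎

**Lemma 4.2.** *Fix a dual pair $u,v$ and an integer $k\ge1$. There are words $U_k^0=z^{2k+4}$ and $U_k^1=z^{2k+6}$ with the following numbers of syllables:*

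| exponent | 1 | 2 | 8 | 10 | 18 |
|---|---|---|---|---|---|
| $U_k^0$ | 0 | $k+4$ | 2 | $k$ | 0 |
| $U_k^1$ | 2 | $k+4$ | 1 | $k$ | 1 |

*The first syllable of $U_k^0$ has exponent $8$, and both words end with*
$$t_{u+2v}^2\;t_v^8\;t_{u-3v}^2\;t_{u-v}^2. \tag{3}$$

*Proof.* We always apply the rules to the first two syllables, whose curves remain dual. Starting from $t_u^0t_v^0$, two applications of (I) give
$$z^2=t_u^4\,t_v^4\,t_{u-3v}^2\,t_{u-v}^2 .$$
One application of (II) expresses $z^4$ as $t_{u'}^4t_u^6$ followed by (3).

Apply (II) another $k-1$ times. Each application leaves the first two exponents equal to $(4,6)$ and creates two syllables $[2,10]$. Then apply (I), which makes the first two exponents $(6,8)$ and creates $[2]$. The product is now $z^{2k+3}$.

A final application of (I) makes the first two exponents $(8,10)$ and creates $[2]$. This is $U^0_k$. Applying (III) instead makes them $(18,10)$ and creates $[2,1,1]$. This is $U_k^1$. ∎

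Call the three syllables of exponent $2$ in (3) *marked*. Each word has $k+1\ge2$ unmarked syllables of exponent $2$.

### 4.2. Proof of Theorem 4.1

Write $\chi=2k+4+\varepsilon$ with $k\ge1$ and $\varepsilon\in\{0,1\}$. Let $U$ be a copy of $U_k^0$ in $T_1$, with basis $u_1,v_1$. Let $V$ be a copy of $U_k^\varepsilon$ in $T_2$, with basis $u_2,v_2$. Then
$$UV=t_\sigma^{k+2}\,t_\sigma^{k+2+\varepsilon}=t_\sigma^\chi .$$

**Pairing.** Pair the $2k+6$ syllables of $U$ with the syllables of $V$ of exponent greater than $1$, as follows.

- Pair the first syllable of $U$ with $t_{u_2+2v_2}^2$, the syllable $t_{v_1}^8$ with $t_{u_2-3v_2}^2$, and the last syllable of $U$ with $t_{u_2-v_2}^2$.
- Pair the other two marked syllables of $U$ with unmarked syllables of $V$ of exponent $2$.
- Pair the two syllables of $V$ of exponent $8$ or $18$ with unmarked syllables of $U$ of exponent $2$.
- Each word now has $k-1$ syllables of exponent $2$ and $k$ of exponent $10$ left. Pair equal exponents.

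Rearrange $V$ so that its $2\varepsilon$ syllables of exponent $1$ come first and the others are in the order of their partners. The marked syllables of $V$ keep their relative order, so we keep them unchanged.

Twists in $T_1$ commute with twists in $T_2$. We obtain
$$t_\sigma^\chi=C\,B_1B_2\cdots B_{2k+6},$$
where $C$ is a product of $2\varepsilon$ nonseparating twists and each $B_r$ is a block covered by Lemma 3.2.

**The relator.** The twist $t_\sigma$ commutes with every block, and $\chi<2k+6$. Hence
$$1=C\,(B_1t_\sigma^{-1})\cdots(B_\chi t_\sigma^{-1})\,B_{\chi+1}\cdots B_{2k+6}.$$
Substitute the factorizations of Lemma 3.2. Each $t_\sigma^{-1}$ cancels the last twist of its block, so the result is a positive relator $W$.

It has $n=2(2k+6)+2\varepsilon=2\chi+4$. The exponents in the blocks add up to $24k+48+10\varepsilon$. Before cancellation, an $(a,b)$-block contributes $(a+b)/2-1$ separating twists. Therefore
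$$s=(12k+24+5\varepsilon)-(2k+6)-\chi=4\chi-2 .$$

**Fullness.** The last block retains its $t_\sigma$. So $G=G(W)$ is a quotient of
$$\pi_1(\Sigma)/\langle\!\langle\sigma\rangle\!\rangle=H_1(T_1)*H_1(T_2).$$
Let $A_1,A_2\subset G$ be the images of the two abelian factors. Together they generate $G$.

Consider a $(2,2)$-block $t_\alpha^2t_\beta^2$. Each of its curves $\gamma,\gamma'$ consists of one arc in $T_1$ and one arc in $T_2$. In the free product, each is therefore conjugate to a product of one element from each factor. Their homology classes identify these products as $\alpha\beta$ and $\alpha\beta^{-1}$. Thus in $G$,
$$\alpha=\beta,\qquad\alpha^2=1. \tag{4}$$

The three marked syllables of $U$ lie in $(2,2)$-blocks. Their vectors $u_1+2v_1$, $u_1-3v_1$, $u_1-v_1$ generate $H_1(T_1)$, since their differences include $2v_1$ and $3v_1$. By (4), $A_1\subset A_2$ and every element of $A_1$ has order at most $2$. So $G=A_2$ is abelian, and we now write it additively.

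An $(8,2)$-block gives the relation $\beta=\pm2\alpha=0$. Our two $(8,2)$-blocks therefore give
$$u_2+2v_2=0,\qquad u_2-3v_2=0 .$$
By (4), the last block gives $2(u_2-v_2)=0$. Hence $5v_2=0$ and $6v_2=0$. So $v_2=u_2=0$, and $G$ is trivial. ∎

## 5. Small values of $\chi$

We first use Lemma 3.1 to get short derivations of relators of Xiao's three types, with some control on their curves. We do not need to identify them with Xiao's fibrations.

**Proposition 5.1.** *There are positive relators $W_3,W_4,W_5$ of types $(4,3)$, $(6,7)$, $(12,19)$. Each has the form $t_F\cdots t_D$, and for each there is a curve $A$ such that:*

- *$A$ meets $D$ once and is disjoint from $F$;*
- *$[A],[D],[F]$ span a direct summand of $H_1(\Sigma;\mathbb Z)$ of rank three.*

These relators have $\delta=1$ and $\chi=1,2,5$ respectively.

*Proof.* Let $c_1,\dots,c_5$ be the standard chain, and write $t_i=t_{c_i}$. The twist $t_5$ commutes with $\mathcal B=\langle t_1,t_2,t_3\rangle$. The 3-chain relation says that $Z=t_5^2$ equals $(t_1t_2t_3)^4$, the image of the full twist on four strands. Two standard expressions for the full twist give
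$$Z=(t_1^2t_3t_2)^3,\qquad Z=(t_1t_2)^3\,t_3t_2t_1^2t_2t_3 .$$

Put $e=(t_2t_3)^{-1}(c_1)$ and $f=t_1^2(c_2)$. Since $t_2t_3(c_2)=c_3$, the triple $(e,c_2,c_5)$ is the image of $(c_1,c_3,c_5)$ under $(t_2t_3)^{-1}$. So it is a pants triple. We also have
$$t_3t_2t_1^2t_2t_3=t_3t_2^2t_3t_e^2,\qquad (t_1t_2)^3=t_2^2t_1t_2^2t_1=t_2t_ft_1^4 .$$
Since $Z$ is central in $\mathcal B$, its factorizations may be permuted cyclically. This gives three expressions:
$$Z=(t_1^2t_3)\,t_2\,(t_1^2t_3)\,t_2\,(t_1^2t_3)\,t_2,$$
$$Z=t_e^2t_2^2\;t_1\;t_2^2\;(t_1t_3)\;t_2^2\;t_3,$$
$$Z=(t_1^4t_3)\;t_2^2\;t_3\;t_e^2t_2\;t_f .$$

Move factors to the left, conjugating the factors they pass. The three expressions become $Z=PQR$ as in the table below. Here $R\in\mathcal B$ is a product of nonseparating twists ending in $t_D$.

| $d$ | $P$ | $Q$ | length of $R$ | $D$ | $r$ |
|---|---|---|---|---|---|
| 3 | $t_1^6t_3^3$ | $1$ | 3 | $c_2$ | 1 |
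| 4 | $t_2^6t_e^2$ | $t_2^{-2}(t_1t_3)t_2^2$ | 2 | $c_3$ | 2 |
| 5 | $t_1^4t_3$ | $t_2^3t_e^2$ | 2 | $f$ | 5 |

Centrality gives $ZP^jQ^j=P^{j+1}Q^{j+1}(Q^{-j}RQ^j)$. By induction,
$$Z^r=P^rQ^rR_{r-1}\cdots R_0,\qquad R_j=Q^{-j}RQ^j .$$
Multiply by $t_5^{-2r}$. In the three cases, $P^rQ^rt_5^{-2r}$ equals
$$E_{c_1,c_3,c_5}(2,1),$$
$$E_{c_2,e,c_5}(3,1)\cdot t_2^{-2}E_{c_1,c_3,c_5}(1,1)\,t_2^2,$$
$$E_{c_1,c_3,c_5}(4,1)\cdot E_{c_2,e,c_5}(3,2).$$
Lemma 3.1 now gives positive relators of types $(1+3,\ 3)$, $(2+4,\ 6+1)$ and $(2+10,\ 10+9)$.

Take $A=c_1,c_2,c_1$ respectively. Then $A$ meets $D$ once. By Lemma 3.1, the first curve $F$ is disjoint from $A$. Its class is $2[c_1]+[c_3]$, $3[c_2]+[e]$ or $4[c_1]+[c_3]$. Since $[e]\equiv\pm[c_1]$ modulo $[c_2],[c_3]$, in each case $[A],[D],[F]$ span the summand generated by $[c_1],[c_2],[c_3]$. ∎

**Proposition 5.2.** *There are full decomposable relators with $\delta=2$ for $\chi\in\{2,3,4,6,7,10\}$. There is a full relator with $\delta=2$ and $\chi=5$.*

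*Proof.* Take $W_d$ and $W_{d'}$, with curves $(A,D,F)$ and $(A',D',F')$. The group
$$\pi_1(\Sigma)/\langle\!\langle A,D\rangle\!\rangle\cong\mathbb Z^2$$
is the first homology of the one-holed torus complementary to $A\cup D$. The image of $F$ in it is primitive.

Choose a mapping class $\psi$ with $\psi(D')=A$ and $\psi(A')=D$. After composing with a mapping class of the complementary torus, we may assume that $F$ and $\psi(F')$ give a basis of this $\mathbb Z^2$.

The relator $W_d\cdot\psi W_{d'}\psi^{-1}$ contains the twists about $D$, $A$, $F$ and $\psi(F')$, so it is full. Its value of $\chi$ can be any sum of two numbers from $\{1,2,5\}$, with repetition allowed. This proves the first assertion.

For $\chi=5$ we use the method by which Nakamura [N, §3] obtained type $(10,10)$. Take $d=4$, $d'=3$ and $\psi$ as above. After cyclic permutations, and after moving $t_F$ to the right, the two relators read
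$$t_D\,Y\,t_F=1,\qquad t_A\,Y'=1 .$$
Here $Y$ has type $(4,7)$, while $Y'$ has type $(3,3)$ and contains $t_{\psi(F')}$.

Write $Y^c=t_cYt_c^{-1}$. Using $t_Dt_At_D=t_At_Dt_A$ and $t_At_F=t_Ft_A$, we get
$$1=t_D\,(t_A\,t_DYt_F\,t_A^{-1})\,Y\,t_F=t_A\,t_D\,Y^A\,Y^F\,t_F^2 .$$
Permute cyclically and append $t_AY'$:
$$1=t_D\,Y^A\,Y^F\,(t_F^2t_A^2)\,Y'.$$
The curves $A$ and $F$ are disjoint and homologically independent. The lantern relation replaces $t_F^2t_A^2$ by one separating twist and two twists with classes $[F]\pm[A]$. The resulting relator has type $(14,18)$, so $\chi=5$ and $\delta=2$.

Let $N$ be the normal closure of its curves. A twist about one of these curves preserves $N$, so $t_D$ and $t_A=(Y')^{-1}$ preserve $N$. Since $D\in N$, also $A=t_Dt_A(D)\in N$. Modulo $A$ and $D$, the classes $[F]+[A]$ and $[\psi(F')]$ generate $\mathbb Z^2$. So the relator is full. ∎

## 6. The line $2n-s=5$

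**Proposition 6.1.** *A fibration with $\delta=1$ has type $(4,3)$, $(6,7)$ or $(12,19)$.*

*Proof.* Let $v_1,\dots,v_n\in H=H_1(\Sigma;\mathbb Z)$ be the classes of the nonseparating vanishing cycles. Let $L\subset H$ be the smallest direct summand containing them. By (F2), $b_1(X)\ge2$, so $L$ has rank at most two. The corresponding twists act by $x\mapsto x+\langle v_i,x\rangle v_i$, and separating twists act trivially.

Suppose $L$ is isotropic. Then the total monodromy is $x\mapsto x+\sum\langle v_i,x\rangle v_i$. Since this is the identity, $\sum\langle v_i,x\rangle^2=0$ for all $x$. This is impossible, because $n=2\chi+2>0$. (Compare [K] for the rank one case.)

So $L$ has rank two, and the intersection form on $L$ is $d\,\omega$ for some integer $d\ge1$ and some unimodular form $\omega$. Orient the torus $L_{\mathbb R}/L$ by $\omega$. Each $v_i$ is primitive in $L$, so its twist acts on $L$ as the $d$-th power of a right-handed Dehn twist of this torus.

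The product of these powers is $1$. They therefore define a genus-one Lefschetz fibration $Y\to S^2$ with $n$ singular fibers of type $I_d$. By the classification in genus one [GS], $\operatorname{sign}Y=-2nd/3$.

Remove small discs around the $n+s$ critical values of $X$. Let $X_0$ and $Y_0$ be the two surface bundles over the remaining base. By Meyer [Me], the signature of a surface bundle over a compact surface is an invariant of the flat symplectic bundle $H_1(\text{fiber};\mathbb R)$. This invariant is additive under orthogonal sums and vanishes on trivial bundles.

We have $H_{\mathbb R}=L_{\mathbb R}\oplus L_{\mathbb R}^\perp$, with trivial monodromy on the second summand. Rescaling identifies $(L_{\mathbb R},d\omega)$ with $(L_{\mathbb R},\omega)$. Hence $\operatorname{sign}X_0=\operatorname{sign}Y_0$.

A neighborhood of an $I_d$ fiber has signature $-(d-1)$. A neighborhood of a singular fiber of $X$ has signature $0$ if the fiber is irreducible and $-1$ if it is reducible. Novikov additivity and (F1) give
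$$-\frac{3n+s}{5}+s=-\frac{2nd}{3}+n(d-1).$$
Thus $12s=n(5d-6)$, which is equivalent to
$$12\,\delta=n(6-d).$$
For $\delta=1$, the number $n=2\chi+2\ge4$ divides $12$. So $n\in\{4,6,12\}$, and $s=2n-5$. ∎

## 7. Proofs of the main results

Call $(\chi,\delta)$ *admissible* if
$$\chi\ge2\qquad\text{and}\qquad 2\le\delta\le\min(4\chi,\ 6\chi-8).$$

**Claim.** *Every admissible pair is realized by a full relator whose fibration is minimal and has odd intersection form. If $\delta\ge3$, the relator can be chosen decomposable.*

*Proof.* If $s>0$ the form is odd, because a component of a reducible fiber has square $-1$.

For $\delta=2$, use Proposition 5.2 when $\chi\le5$ and Theorem 4.1 when $\chi\ge6$. Minimality follows from (F3) when $\chi=2$. When $\chi\ge3$ it follows from (F4), since $b^+\ge3$ and $s\ge10$.

For $\delta\ge3$ we use induction on $\chi$. The cases $\chi=2,3$ are in (F6). Note that (F6) also realizes the non-admissible pairs with $\chi\in\{2,3\}$ and $2\le\delta\le4\chi$. For $\chi\ge4$, every pair with $2\le\delta\le4\chi$ is admissible. Let $\chi\ge4$.

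- If $3\le\delta\le9$, then $(\chi-1,\delta-1)$ is admissible. Concatenate a full relator for it with $W_3$. The result is full and has $s>0$.
- If $10\le\delta\le4\chi$, then $2\le\delta-8\le4(\chi-2)$. So some relator realizes $(\chi-2,\delta-8)$. Concatenate it with $(t_1t_2t_3t_4t_5^2t_4t_3t_2t_1)^2$, which is full and has invariants $(2,8)$. The thimbles of $c_1,c_3,c_5$ and a pair of pants in the fiber form a sphere of square $-3$, so the form is odd.

In both cases the fibration is decomposable, and so it is minimal by (F3). ∎

**Proof of Theorem A.** A simply connected minimal fibration has $\delta\ge2$ by (F2). It has $\delta\le4\chi$ because $s\ge0$, and $\delta\le6\chi-8$ by (F5). These force $\chi\ge2$, so $(\chi,\delta)$ is admissible. By (F1),
$$m=b^+=2\chi-3,\qquad q=b^-=2m+3+\delta .$$
In these coordinates, admissibility is exactly the condition in the theorem.

Conversely, the Claim and Freedman's theorem [Fr] realize every such $M_{m,q}$. The total space is not diffeomorphic to $M_{m,q}$, because $M_{m,q}$ contains a sphere of square $-1$.

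If $q\ge2m+6$, then $\delta\ge3$, and the Claim gives a decomposable fibration. If $q=2m+5$, then $\delta=2$, so both summands of any decomposition have $\delta=1$. By Proposition 6.1, each summand has $\chi\in\{1,2,5\}$. The sum then has $\chi\in\{2,3,4,6,7,10\}$, that is, $m\in\{1,3,5,9,11,17\}$. Proposition 5.2 realizes these six values by fiber sums. ∎

**Proof of Theorem B.** By (F2) we have $\delta\ge1$, and the types $(8,1)$ and $(10,0)$ do not occur. The case $\delta=1$ is settled by Propositions 5.1 and 6.1.

Suppose $\delta\ge2$. For $\chi=1$ the only remaining type is $(6,2)$, which is in (F6). For $\chi\ge2$, the Claim and (F6) realize every $\delta$ with $2\le\delta\le4\chi$. ∎

**Proof of Corollary C.** The fibrations of Theorem 4.1 are simply connected and minimal, with $b^+=2\chi-3$. For $\chi\ge11$ they are indecomposable by Theorem A. Their slopes $6-2/\chi$ tend to $6$, and every fibration has slope $6-\delta/\chi<6$. ∎

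**Remark 7.1 (the spin case).** This case needs only standard examples. A simply connected spin fibration has $s=0$ and signature $-6\chi$. Rokhlin's theorem gives $\chi=8j$ for some $j\ge1$. By (F1) and Freedman's theorem, the total space is homeomorphic to
$$3j\,K3\ \#\ (7j-3)(S^2\times S^2).$$

Each $j$ is realized by the full decomposable relator $(t_1t_2t_3t_4)^{20j}$. Indeed, there is a quadratic form on $H_1(\Sigma;\mathbb Z/2)$ with value $1$ on $c_1,\dots,c_4$, and the chain relation gives a section of even square $-2j$. These two conditions imply that the total space is spin [St].

Together with Theorem A, this lists all simply connected homeomorphism types of minimal genus-2 Lefschetz fibrations.
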